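\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}

\title{A short proof of arbitrarily slow decay\\ in the M\"{o}bius disjointness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algom and Wang proved that the averages in Sarnak's M\"{o}bius disjointness conjecture obey no general rate of decay, even in systems for which the conjecture is true. Their lower bound applies to every bounded weight whose absolute value has positive upper mean. We prove their theorem in a few lines, with a lower bound valid at every time. The system is the shift on a Hilbert cube, and its M\"{o}bius disjointness needs only the prime number theorem.
\end{abstract}

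\section{Introduction}

Throughout, a dynamical system $(X,T)$ consists of a compact metric space $X$ and a continuous map $T:X\to X$. As in \cite{AW1}, the map need not be invertible. We write $\mathcal{C}(X)$ for the continuous complex valued functions on $X$, and $\mu$ for the M\"{o}bius function. Sarnak \cite{Sarnak} conjectured that every system of zero topological entropy satisfies
\begin{equation} \label{Eq Sarnak}
\lim_{N\to\infty}\frac{1}{N}\sum_{n=1}^N \mu(n)\,g(T^n x)=0 \qquad \text{for all } g\in\mathcal{C}(X) \text{ and } x\in X.
\end{equation}
The surveys \cite{FKL, KL} describe many classes of systems for which this is known.

This note concerns the speed of convergence in \eqref{Eq Sarnak}. Call a sequence $(\tau(n))_{n\geq 1}$ a \emph{rate function} if it is positive, non-increasing, and tends to $0$. Our purpose is to give a short proof of the following result, and of the more general theorem behind it.

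\begin{theorem}[{Algom and Wang \cite[Theorem 1.1]{AW1}}] \label{Thm Mobius}
Let $\tau$ be a rate function. Then some system $(X,T)$ of zero topological entropy has both of the following properties:
\begin{enumerate}
\item For suitable $f\in\mathcal{C}(X)$ and $x\in X$,
$$\limsup_{N\to\infty}\frac{1}{N\tau(N)}\sum_{n=1}^N f(T^n x)\mu(n)>0.$$
\item Property \eqref{Eq Sarnak} holds.
\end{enumerate}
\end{theorem}

We first recall the earlier work. The proof in \cite{AW1} uses four symbolic skew products. It bounds their entropy by counting Bowen balls, finds correlations by comparing arithmetic progressions of two consecutive moduli, and deduces \eqref{Eq Sarnak} from the Matom\"aki--Radziwi\l{}\l{} theorem \cite{MR}. A sequel \cite{AW2} adapts these skew products to logarithmic averages, obtains a $\liminf$ there, and deduces \eqref{Eq Sarnak} from a theorem of Huang, Wang and Ye \cite{HWY}. The absence of a rate in the ergodic theorem itself goes back to Krengel \cite{Krengel}; see also Kakutani and Petersen \cite{KP}.

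The main theorem of \cite{AW1}, Theorem 1.2 there, allows general weights in place of $\mu$, with $(X,T)$ and $f$ independent of the weight. We prove it in the following slightly stronger form.

\begin{theorem} \label{Main Theorem}
Let $\tau$ be a rate function. One can choose a system $(X,T)$ of zero topological entropy and a function $f\in\mathcal{C}(X)$, both depending only on $\tau$, so that:
\begin{enumerate}
\item To each complex sequence with $|a_n|\leq 1$ there corresponds a point $x\in X$ such that all the numbers $f(T^n x)a_n$ are real and
\begin{equation} \label{Eq lower bound}
\frac{1}{N}\sum_{n=1}^N f(T^n x)a_n\ \geq\ \sqrt{\tau(N)}\cdot\frac{1}{N}\sum_{n=1}^N|a_n| \qquad \text{for every } N\geq 1.
\end{equation}
\item Property \eqref{Eq Sarnak} holds.
\end{enumerate}
\end{theorem}

To recover the formulation in \cite{AW1}, suppose that $\limsup_N \frac1N\sum_{n\leq N}|a_n|>0$, and take any sequence $N_j\to\infty$ along which $\frac{1}{N_j}\sum_{n\leq N_j}|a_n|$ has a limit $\theta>0$. Dividing \eqref{Eq lower bound} by $\tau(N_j)$ gives
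\begin{equation} \label{Eq ratio}
\lim_{j\to\infty}\frac{1}{N_j\tau(N_j)}\sum_{n=1}^{N_j} f(T^n x)a_n=+\infty.
\end{equation}
Theorem 1.2 of \cite{AW1} asserts that the $\limsup$ of this ratio is positive, and the refinement stated after it asserts that the ratio is at least $\theta$ along a subsequence of $N_j$. Both follow from \eqref{Eq ratio}. Theorem \ref{Thm Mobius} is the case $a_n=\mu(n)$, because $\frac1N\sum_{n\leq N}|\mu(n)|\to 6/\pi^2$ \cite[Theorem 334]{HW}. In that case the ratio tends to infinity along all $N$.

Here is the idea of the proof. As in \cite{AW1}, the point $x$ records the signs of $a_n$. There, one sign is recorded on each long interval. We record all of them, but multiply the $n$-th by $\sqrt{\tau(n)}$. The resulting sequences lie in a compact subset of the space $c_0$ of null sequences. On this set the shift does not increase distances, which gives zero entropy, and every orbit converges to the zero sequence, which gives \eqref{Eq Sarnak}.

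The shift on $c_0$ is a standard example in operator ergodic theory. In particular, el Abdalaoui and Lin \cite[Section 2]{AL} prove convergence of M\"{o}bius averages for a class of operators that includes it. We are not aware of an earlier use of it to prove the theorem of Algom and Wang.

Sections \ref{Section part 1} and \ref{Section part 2} contain the whole proof. Section \ref{Section symbolic} is a supplement, which shows that a short argument is still available if one wants a subshift and a function with values in $\{-1,0,1\}$.

\section{Proof of Theorem \ref{Main Theorem} Part (1)} \label{Section part 1}

\subsection{Preliminaries}
For a system $(X,T)$ with metric $d$, put $d_n(x,y)=\max_{0\leq i<n}d(T^ix,T^iy)$, and let $C(n,\epsilon)$ be the least number of $d_n$-balls of radius $\epsilon$ that cover $X$. The topological entropy \cite[Chapter 7]{Walters} is
$$h(X,T)=\lim_{\epsilon\to 0}\,\limsup_{n\to\infty}\frac{\log C(n,\epsilon)}{n}.$$
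For $w\in\mathbb{C}\setminus\{0\}$ put $s(w)=\overline{w}/|w|$, and put $s(0)=0$. Thus $|s(w)|\leq 1$ and $s(w)w=|w|$.

\subsection{Construction of a zero entropy system}
Let $\rho(n)=\sqrt{\tau(n)}$ for $n\geq 1$, and let $\rho(0)=\rho(1)$. Define
$$X=\big\{(x_n)_{n\geq 0}:\ x_n\in\mathbb{C} \text{ and } |x_n|\leq\rho(n) \text{ for all } n\big\},\qquad d(x,y)=\sup_{n\geq 0}|x_n-y_n|,$$
$$T(x_0,x_1,x_2,\dots)=(x_1,x_2,x_3,\dots),\qquad f(x)=x_0.$$

\begin{Claim}
The pair $(X,T)$ is a dynamical system with $h(X,T)=0$, and $f\in\mathcal{C}(X)$.
\end{Claim}
\begin{proof}
By a diagonal argument, any sequence in $X$ has a subsequence that converges coordinatewise to a point of $X$. Since $\rho(n)\to 0$, the convergence is uniform in the coordinate. Hence $(X,d)$ is compact. Since $\rho$ is non-increasing, $T(X)\subseteq X$. Moreover,
$$|f(x)-f(y)|\leq d(x,y) \qquad\text{and}\qquad d(Tx,Ty)\leq d(x,y).$$
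So $f$ and $T$ are continuous, and $d_n=d$ for every $n$. Thus the finite number $C(n,\epsilon)$ does not depend on $n$, and the entropy is zero.
\end{proof}

\subsection{Construction of the point}
Given $(a_n)$, define $x\in X$ by $x_0=0$ and $x_n=\rho(n)s(a_n)$ for $n\geq 1$. For $1\leq n\leq N$ we have
$$f(T^nx)\,a_n=x_na_n=\rho(n)|a_n|\geq\rho(N)|a_n|.$$
Averaging over $n$ gives \eqref{Eq lower bound}. \qed

\section{Proof of Theorem \ref{Main Theorem} Part (2)} \label{Section part 2}

We use the prime number theorem in the form $\sum_{n\leq N}\mu(n)=o(N)$ \cite[Section 4.9]{Apostol}. No proof can avoid it, since it is the case $g\equiv 1$ of \eqref{Eq Sarnak}.

Let $g\in\mathcal{C}(X)$ and $x\in X$, and write $\mathbf{0}$ for the zero sequence. As $|\mu|\leq 1$,
\begin{equation} \label{Eq split}
\Big|\frac1N\sum_{n=1}^N\mu(n)g(T^nx)\Big|\leq |g(\mathbf{0})|\cdot\Big|\frac1N\sum_{n=1}^N\mu(n)\Big|+\frac1N\sum_{n=1}^N\big|g(T^nx)-g(\mathbf{0})\big|.
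\end{equation}
The first term on the right tends to $0$ by the prime number theorem. The second tends to $0$ because $d(T^nx,\mathbf{0})\leq\rho(n)\to 0$ and $g$ is continuous. This proves \eqref{Eq Sarnak}, and completes the proof of Theorem \ref{Main Theorem}. \qed

\section{A symbolic example} \label{Section symbolic}

The observable constructed in \cite{AW1} takes values in $\{-1,0,1\}$, although the theorem does not ask for this. To obtain the same feature, we replace small coordinates by rare ones. Related uses of sparse sets appear in Pavlov \cite{Pavlov}, and the entropy bound below is a case of the known fact that subshifts with uniformly sparse supports have zero entropy; see Kwietniak \cite{Kwietniak}. We take the weights to be real. For complex weights one passes to the real or imaginary part, as in \cite{AW1}.

\begin{theorem}
Let $\tau$ be a rate function, let $T$ be the shift on $\{-1,0,1\}^{\mathbb{N}_0}$, and let $f(x)=x_0$. There is a subshift $Y$ of zero entropy that satisfies \eqref{Eq Sarnak} and has the following property. For each sequence $a_n\in[-1,1]$, some $x\in Y$ satisfies \eqref{Eq ratio} along every sequence $N_j\to\infty$ with $\lim_j\frac{1}{N_j}\sum_{n\leq N_j}|a_n|>0$.
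\end{theorem}

\begin{proof}
For $n\geq 1$ let $q(n)=\big\lceil\sqrt{\min\{n,1/\tau(n)\}}\,\big\rceil$. This sequence is non-decreasing, and
$$q(n)\to\infty,\qquad q(n)/n\to 0,\qquad q(n)\tau(n)\to 0.$$
Let $Y$ consist of the sequences that have at most two non-zero digits in each window $[m,m+q(m))$, $m\geq 1$. This set is closed, and $T(Y)\subseteq Y$ because $q$ is non-decreasing.

\emph{Entropy.} Fix $L$, and choose $m$ with $q(m)\geq L$. From position $m$ on, any $L$ consecutive digits of a point of $Y$ include at most two non-zero ones, so they form one of at most $(2L+1)^2$ words. Hence points of $Y$ have at most $3^m(2L+1)^{2(n/L+1)}$ initial words of length $n$. The entropy of $Y$ is the exponential growth rate of this count, so it is at most $\frac{2}{L}\log(2L+1)$. Now let $L\to\infty$.

\emph{Disjointness.} By the same observation, the non-zero digits of any $x\in Y$ have upper density at most $2/L$ for every $L$, and so have density zero. Given $g\in\mathcal{C}(Y)$ and $\epsilon>0$, choose $r$ such that $|g(y)-g(\mathbf{0})|<\epsilon$ whenever $y_0=\dots=y_r=0$. The point $y=T^nx$ meets this condition for all $n$ outside a set of density zero. So the last term of \eqref{Eq split} again tends to $0$, and \eqref{Eq Sarnak} follows.

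\emph{Correlation.} Partition the positive integers into blocks $[b_k,b_{k+1})$, where $b_1=1$ and $b_{k+1}=b_k+q(b_k)$. In the $k$-th block choose $n_k$ maximizing $|a_n|$, and put $x_{n_k}=s(a_{n_k})$. Let all other digits of $x$ be $0$. A window that starts in the $k$-th block ends before $b_{k+1}+q(b_{k+1})=b_{k+2}$, so it meets at most two blocks. Thus $x\in Y$. If $N$ lies in the $K$-th block, then each of the first $K$ blocks has length at most $q(N)$, and therefore
$$\sum_{n=1}^N f(T^nx)a_n\ \geq\ \sum_{k=1}^{K}|a_{n_k}|-1\ \geq\ \frac{1}{q(N)}\sum_{n=1}^N|a_n|-1.$$
Consequently,
$$\frac{1}{N\tau(N)}\sum_{n=1}^N f(T^nx)a_n\ \geq\ \frac{1}{q(N)\tau(N)}\Big(\frac1N\sum_{n=1}^N|a_n|-\frac{q(N)}{N}\Big),$$
and the right hand side tends to infinity along $N_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} E.~H. el Abdalaoui and M.~Lin, \emph{Operator ergodic theorems with M\"obius ``weights''}, arXiv:2607.15960 (2026).

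\bibitem{AW1} A.~Algom and Z.~Wang, \emph{Arbitrarily slow decay in the M\"obius disjointness conjecture}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2202.09491.

\bibitem{AW2} A.~Algom and Z.~Wang, \emph{Arbitrarily slow decay in the logarithmically averaged Sarnak conjecture}, J. Math. Anal. Appl. 540 (2024), 128621.

\bibitem{Apostol} T.~M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, 1976.

\bibitem{FKL} S.~Ferenczi, J.~Ku\l aga-Przymus and M.~Lema\'nczyk, \emph{Sarnak's conjecture: what's new}, Lecture Notes in Math. 2213, Springer, 2018; arXiv:1710.04039.

\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{HWY} W.~Huang, Z.~Wang and X.~Ye, \emph{Measure complexity and M\"obius disjointness}, Adv. Math. 347 (2019), 827--858.

\bibitem{KP} S.~Kakutani and K.~Petersen, \emph{The speed of convergence in the ergodic theorem}, Monatsh. Math. 91 (1981), 11--18.

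\bibitem{Krengel} U.~Krengel, \emph{On the speed of convergence in the ergodic theorem}, Monatsh. Math. 86 (1978/79), 3--6.

\bibitem{KL} J.~Ku\l aga-Przymus and M.~Lema\'nczyk, \emph{Sarnak's conjecture from the ergodic theory point of view}, arXiv:2009.04757.

\bibitem{Kwietniak} D.~Kwietniak, \emph{Topological entropy and distributional chaos in hereditary shifts with applications to spacing shifts and beta shifts}, arXiv:1111.0190.

\bibitem{MR} K.~Matom\"aki and M.~Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) 183 (2016), 1015--1056.

\bibitem{Pavlov} R.~Pavlov, \emph{Minimal zero entropy subshifts can be unrestricted along any sparse set}, Ergodic Theory Dynam. Systems 45 (2025), 566--572.

\bibitem{Sarnak} P.~Sarnak, \emph{M\"obius randomness and dynamics}, Not. S. Afr. Math. Soc. 43 (2012), 89--97.

\bibitem{Walters} P.~Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

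\end{thebibliography}

\end{document}
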